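\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}
\DeclareMathOperator{\h}{h_2}

\title{A Short Proof of a Better Bound on the Number of Pseudoline Arrangements via Spare Bits}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Counting Pseudoline Arrangements via Spare Bits}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Enumeration}
\keywords{pseudoline arrangement, wiring diagram, encoding}

\begin{document}

\maketitle

\begin{abstract}
The number of simple arrangements of $n$ pseudolines grows like $2^{\Theta(n^2)}$, and the constant in the exponent is unknown. In 2025, Dallant proved the upper bound $2^{0.6496n^2}$ for large $n$, using the cutpath estimates of Felsner and Valtr, the tight Zone Theorem and a computer search. We give a short proof which needs none of these and gives the stronger bound $2^{n+1}(2e)^{n^2/4}$, which is below $2^{0.6107n^2}$ for large $n$. The idea is that, after possibly rotating the arrangement by $180$ degrees, a quarter of the bits in an encoding due to Felsner can be overwritten at will without harming the decoding.
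\end{abstract}

\section{Introduction}

A \emph{pseudoline} is a simple curve in the plane whose two ends go to infinity. In a \emph{(simple) arrangement} of pseudolines, any two curves have a single common point, at which they cross, and no point lies on three curves. As in~\cite{dallant,fv}, an arrangement is \emph{marked} by the choice of an unbounded \emph{north-cell}, and the opposite unbounded cell is the \emph{south-cell}. We identify two arrangements when an orientation preserving homeomorphism of the plane takes one to the other and respects the marking. We write $B_n$ for the resulting number of arrangements of $n$ pseudolines. See~\cite{handbook} for background.

\subparagraph*{Wiring diagrams.}
Every arrangement can be drawn as a \emph{wiring diagram} with the north-cell on top (Goodman~\cite{goodman}, see also~\cite{handbook}). In such a drawing the pseudolines run from left to right along $n$ horizontal \emph{wires}, numbered $1,\dots,n$ from the top. The $\binom n2$ crossings occur one after the other, and each exchanges the pseudolines on two adjacent wires. This standard representation is the only result we use without proof.

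\subparagraph*{Known bounds.}
Write $\lg$ for the binary logarithm and put $c^+=\limsup_{n\to\infty} (\lg B_n)/n^2$. Knuth~\cite{knuth} proved $c^+<0.7925$ and conjectured $c^+\le 0.5$. Felsner~\cite{felsner} lowered the bound to $0.6975$, Felsner and Valtr~\cite{fv} to $0.6572$, and Dallant~\cite{dallant} to $0.6496$.\footnote{The extended abstract~\cite{samuel} states without proof a bound which would give $B_n\le\frac23\cdot 3^{n(n-1)/4}$. This is incompatible with the value $B_{16}\approx 7.6\cdot10^{28}$, computed since then~\cite{oeis}.} In the other direction, Cort\'es K\"uhnast, Dallant, Felsner and Scheucher~\cite{lower} showed that $B_n\ge 2^{0.2721n^2}$ for large $n$.

\subparagraph*{Encodings and upper bound.}
The proofs in~\cite{knuth,fv,dallant} add the pseudolines one at a time, and bound the number of routes (called \emph{cutpaths}) open to the new pseudoline. Dallant combines the estimates of~\cite{fv} with the tight Zone Theorem~\cite{bern}. This leads to an optimization problem in six parameters, whose value he bounds by solving about $30\,000$ linear programs.

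We go back to Felsner's approach~\cite{felsner}, which encodes the whole arrangement at once, and obtain $c^+\le(1+\lg e)/4<0.6107$ by double counting. The underlying encoding and the idea of decoding it with a sweep are Felsner's. The trick of choosing between an arrangement and its rotation by $180$ degrees is borrowed from Felsner and Valtr~\cite{fv}, who apply it to cutpaths. What we add is the observation that every cell makes one bit redundant in one of these two positions.

\section{A short proof of the upper bound}

We first recall Felsner's encoding, in a form suited to our purpose. Let $A$ be a wiring diagram, and label its pseudolines $0,1,\dots,n-1$ from top to bottom at the far left. Since any two of them cross exactly once,
\begin{equation}\label{eq:order}
\text{for $j<i$, pseudoline $j$ is above pseudoline $i$ before their crossing, and below it after.}
\end{equation}
The crossings cut each pseudoline into $n$ \emph{edges}, two of them unbounded if $n\geq 2$. An edge is \emph{rising} if its right end is a crossing at which its pseudoline moves up. By~\eqref{eq:order}, pseudoline $i$ moves up exactly when it crosses a pseudoline with a smaller label, so it has $i$ rising edges. Felsner showed that recording which edges are rising, with one bit per edge, determines the arrangement. We will reprove this in a stronger form.

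\paragraph*{Finding spare bits.}
Call an edge \emph{spare} if its pseudoline has the smallest label among all pseudolines bounding the cell directly above that edge. A spare edge is never rising, because the cell above a rising edge is also bounded by the pseudoline crossed at its right end, which has a smaller label.

\begin{lemma}\label{lem:spare}
At least one of $A$ and its rotation by $180$ degrees has $n^2/4$ or more spare edges.
\end{lemma}
\begin{proof}
There are $n+1$ cells at the far left and each crossing starts a new one, so there are $n+1+\binom n2>n^2/2$ cells. Each of them lies either above or below the pseudoline of smallest label on its boundary. The rotation exchanges above and below. It also preserves the labels, since by~\eqref{eq:order} they read $0,1,\dots,n-1$ from bottom to top at the far right. Hence, in one of the two diagrams, at least half of the cells lie above their pseudoline of smallest label. Each such cell lies directly above a spare edge, and different cells give different edges.
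\end{proof}

A \emph{code} of $A$ is an $n\times n$ binary matrix, with rows indexed by $0,\dots,n-1$, obtained as follows. Row $i$ has one entry for each edge of pseudoline $i$, in order from left to right. The entry is $1$ for a rising edge, \emph{arbitrary} for a spare edge, and $0$ for any other edge (see Figure~\ref{fig:code}). Thus a diagram with $s$ spare edges has $2^s$ codes, and in each of them row $i$ contains at least $i$ ones.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.75]
\draw[thick] (0,2)--(1.6,2)--(2.4,1)--(3.6,1)--(4.4,0)--(8,0);
\draw[thick] (0,1)--(1.6,1)--(2.4,2)--(5.6,2)--(6.4,1)--(8,1);
\draw[thick] (0,0)--(3.6,0)--(4.4,1)--(5.6,1)--(6.4,2)--(8,2);
\node[left] at (0,2) {$i=0$};
\node[left] at (0,1) {$i=1$};
\node[left] at (0,0) {$i=2$};
\foreach \x/\y in {0.8/2,3/1,6.2/0,7.2/1} {\node[above] at (\x,\y) {$*$};}
\foreach \x/\y in {0.8/1,1.8/0,5/1} {\node[above] at (\x,\y) {$1$};}
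\foreach \x/\y in {4/2,7.2/2} {\node[above] at (\x,\y) {$0$};}
\node at (10.3,1.1) {$\begin{pmatrix}{*}&{*}&{*}\\1&0&{*}\\1&1&0\end{pmatrix}$};
\end{tikzpicture}
\caption{A wiring diagram and its $16$ codes. Each star marks a spare edge and can be replaced by $0$ or by $1$.}
\label{fig:code}
\end{figure}

A code does not indicate which of its ones come from spare edges. It can be decoded all the same.

\begin{lemma}\label{lem:decode}
Two wiring diagrams with a common code represent the same arrangement.
\end{lemma}
\begin{proof}
Let $M$ be a code of $A$. Sliding a crossing horizontally past a crossing with which it shares no wire changes neither the arrangement nor its codes. We show that such slides turn $A$ into a diagram which can be computed from $M$ alone, one crossing at a time.

Suppose that the first $t<\binom n2$ crossings have been determined. A vertical line placed just after them meets one edge on each wire, the \emph{current edge} of that wire. From these $t$ crossings we know which pseudoline is on each wire and how many crossings it has passed, so we know the entry of $M$ for each current edge. Call a wire $k\geq2$ \emph{ready} if its current edge has entry $1$ and wire $k-1$ carries a smaller label than wire $k$. We claim that the next crossing can be taken to be between \emph{the topmost ready wire and the wire above it}.

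Some current edge is rising, as there is still a crossing to come. Let $k$ be the topmost wire whose current edge is rising; clearly $k\ge2$. Consider the first crossing to the right of the vertical line which involves wire $k-1$ or wire $k$. It is not between wires $k$ and $k+1$, as the current edge of wire $k$ is rising. It is not between wires $k-2$ and $k-1$, as the current edge of wire $k-1$ is not rising. So it is between wires $k-1$ and $k$, and we can slide it to the left until it is crossing number $t+1$. By~\eqref{eq:order}, wire $k$ is ready.

Now let $2\le j<k$, and suppose that the current edge of wire $j$ has entry $1$. This edge is not rising, so it is spare. The pseudoline on wire $j-1$ bounds the cell directly above it, and therefore has a larger label. Hence wire $j$ is not ready. So $k$ is the topmost ready wire, as claimed.
\end{proof}

\paragraph*{Counting the codes.}
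Let $T_n$ be the number of $n\times n$ binary matrices in which row $i$ has at least $i$ ones, for all $0\le i<n$. We estimate it in the usual way with the binary entropy function $\h(x)=-x\lg x-(1-x)\lg(1-x)$, where $0\lg0=0$.

\begin{lemma}\label{lem:count}
For all $n\ge1$, we have $\lg T_n\le n+\left(\frac12+\frac{\lg e}{4}\right)n^2$.
\end{lemma}
\begin{proof}
Put $g(x)=1$ for $0\le x\le\frac12$ and $g(x)=\h(x)$ for $\frac12\le x\le1$. There are at most $2^{n g(i/n)}$ choices for row $i$. This is trivial if $i\le n/2$. Otherwise, draw $n$ independent bits, each equal to $1$ with probability $x=i/n>\frac12$. Every word with at least $i$ ones has probability at least $x^i(1-x)^{n-i}=2^{-n\h(x)}$, so there are at most $2^{n\h(x)}$ such words.

Since $g$ is non-increasing and $g(0)=1$, we get
\[
\lg T_n\le n\sum_{i=0}^{n-1}g(i/n)\le n+n^2\int_0^1g(x)\,dx .
\]
Finally, $\int_0^{1/2}g(x)\,dx=\frac12$ and $\int_{1/2}^1\h(x)\,dx=-\int_0^1x\lg x\,dx=\frac{\lg e}{4}$.
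\end{proof}

The three lemmas together give the bound.

\begin{theorem}\label{thm:main}
For all $n\geq 1$, the number of simple arrangements of $n$ pseudolines satisfies
\[
B_n\le 2^{n+1}(2e)^{n^2/4}.
\]
In particular, $B_n\le2^{0.6496n^2}$ for all $n\ge27$, and $B_n\le 2^{0.6107n^2}$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Call an arrangement \emph{good} if it has a wiring diagram with at least $n^2/4$ spare edges. Rotating a diagram by $180$ degrees amounts to moving the mark to the south-cell, which is an involution on arrangements. By Lemma~\ref{lem:spare}, at least $B_n/2$ arrangements are therefore good. Each good arrangement has at least $2^{n^2/4}$ codes, all counted by $T_n$, and by Lemma~\ref{lem:decode} no two arrangements share a code. With Lemma~\ref{lem:count} this gives
\[
\frac{B_n}{2}\cdot2^{n^2/4}\le T_n\le 2^n\cdot 2^{n^2/2}\cdot e^{n^2/4},
\]
which is the first inequality. The other two follow because $(1+\lg e)/4=0.61067\ldots$ and $(n+1)/n^2<0.0385$ for $n\ge27$.
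\end{proof}

\section{Room for further improvements}

Our argument bypasses cutpaths, so it says nothing about their maximum number in a single arrangement, which Dallant~\cite{dallant} also bounds. It also leaves Knuth's conjecture $c^+\le0.5$ open.

One could try to enlarge the set of non-rising edges whose bits may be overwritten. If Lemmas~\ref{lem:spare} and~\ref{lem:decode} held with $\sigma n^2$ such edges in place of $n^2/4$, the same count would give $c^+\le\frac12+\frac{\lg e}{4}-\sigma$. Reaching the conjecture by this means alone would require $\sigma\ge\frac{\lg e}{4}\approx0.361$.

\begin{thebibliography}{10}

\bibitem{bern}
M.~Bern, D.~Eppstein, P.~Plassmann and F.~Yao.
Horizon theorems for lines and polygons.
In \emph{Discrete and Computational Geometry: Papers from the DIMACS Special Year}, pages 45--66. AMS, 1991.

\bibitem{lower}
F.~Cort\'es K\"uhnast, J.~Dallant, S.~Felsner and M.~Scheucher.
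An improved lower bound on the number of pseudoline arrangements.
In \emph{Proc.\ SoCG 2024}, volume 293 of LIPIcs, pages 43:1--43:18, 2024.

\bibitem{dallant}
J.~Dallant.
Improved bound on the number of pseudoline arrangements via the Zone Theorem.
arXiv:2502.20909, 2025.

\bibitem{felsner}
S.~Felsner.
On the number of arrangements of pseudolines.
\emph{Discrete Comput.\ Geom.}, 18:257--267, 1997.

\bibitem{handbook}
S.~Felsner and J.~E. Goodman.
Pseudoline arrangements.
Chapter 5 of \emph{Handbook of Discrete and Computational Geometry}, third edition. CRC Press, 2018.

\bibitem{fv}
S.~Felsner and P.~Valtr.
Coding and counting arrangements of pseudolines.
\emph{Discrete Comput.\ Geom.}, 46:405--416, 2011.

\bibitem{goodman}
J.~E. Goodman.
Proof of a conjecture of Burr, Gr\"unbaum, and Sloane.
\emph{Discrete Math.}, 32:27--35, 1980.

\bibitem{knuth}
D.~E. Knuth.
\emph{Axioms and Hulls}, volume 606 of Lecture Notes in Computer Science. Springer, 1992.

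\bibitem{oeis}
OEIS Foundation.
Sequence A006245, \emph{The On-Line Encyclopedia of Integer Sequences}.

\bibitem{samuel}
M.~J. Samuel.
Word posets, with applications to Coxeter groups.
In \emph{Proc.\ WORDS 2011}, volume 63 of EPTCS, pages 226--230, 2011.

\end{thebibliography}

\end{document}
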